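\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BL}{{\mathbb{L}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\Qbar}{\overline{\BQ}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Stck}{\mathrm{Stck}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Weil numbers and the Grothendieck ring of varieties]{Weil numbers and the Grothendieck ring of varieties}
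\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck asked how far the homomorphism from the ring of varieties to the ring of motives is from being bijective. We study its image over a finite field, where we record a motive by its Frobenius eigenvalues. For the Grothendieck ring of stacks, we show that the image contains every class of odd weight and twice every class of even weight. If only the class of the affine line is inverted, we show that the inclusion of the image induces a universal homeomorphism over $\BQ$.

There are three consequences: (a) the trace of Frobenius on a single cohomology group of a smooth projective variety is, up to a factor $2$, a difference of two point counts divided by the order of $\GL_n$; (b) under the Tate conjecture, twice any motive is a virtual stack; (c) a motivic measure with values in a field of characteristic $0$, which depends only on zeta functions and does not kill the affine line, extends uniquely to Frobenius eigenvalues of motives.

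The proofs use Honda--Tate theory over varying fields, Adams operations, and cyclic resultants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
We fix a finite field $k=\BF_q$ of characteristic $p$. A variety is a separated scheme of finite type. In his letter to Serre of 16 August 1964, Grothendieck introduced the ring of varieties, the category of motives, and a homomorphism
\begin{equation}\label{Groth}
K_0(\Var_k) \to K_0(\Mot_k).
\end{equation}
He asked whether it is very far from being bijective \cite{Gr}. The homomorphism was later constructed by Gillet--Soul\'e \cite{GS1, GS2}. Much is known about the failure of injectivity. In characteristic $0$, for instance, isogenous abelian varieties have the same motive but in general different classes \cite{Po}. For the structure of $K_0(\Var_k)$ over a finite field and its relation to zeta functions, see \cite{Na, Ra}.

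This paper is about surjectivity. The difficulty is that the class of a smooth projective variety $X$ only sees the alternating sum of its cohomology groups. To reach all motives, one has to use classes of varieties to
\begin{enumerate}
\item[(i)] separate a \emph{single} group $H^i(X)$ from the others, and
\item[(ii)] separate the \emph{simple summands} of $H^i(X)$ from each other.
\end{enumerate}
Induction on hyperplane sections does not achieve (i), since each section brings new vanishing cohomology. Over a finite field the K\"unneth projectors are algebraic \cite{KM}, but a projector does not define a class in $K_0(\Var_k)$. We carry out both (i) and (ii) at the level of Frobenius eigenvalues. We know of no earlier general result on the image of (\ref{Groth}) over a finite field.

\subsection{Weil classes}\label{Sec0.2}
A \emph{Weil number of weight} $w\in\BZ$ is an algebraic number $\alpha$ such that $q^j\alpha$ is an algebraic integer for some $j$, and $|\alpha|=q^{w/2}$ in every complex embedding. The Weil numbers form a subgroup $W\subset\Qbar^\times$. We write $[\alpha]$ for the basis elements of the group ring $\BZ[W]$, and $\langle\alpha\rangle$ for the sum of $[\alpha']$ over the Galois conjugates $\alpha'$ of $\alpha$. Let $e(\alpha)$ be the least common denominator of the numbers
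\begin{equation}\label{inv}
\frac{v(\alpha)}{v(q)}\,[\BQ(\alpha)_v:\BQ_p]\quad (v\mid p), \qquad\qquad \frac{w}{2}\quad (v \text{ real}),
\end{equation}
where $v$ runs through the places of $\BQ(\alpha)$. The group of \emph{Weil classes} is
\[
M_q:=\bigoplus_{\alpha\in W/\Gal}\BZ\cdot e(\alpha)\langle\alpha\rangle\ \subset\ \BZ[W].
\]
It is graded by the weight, and it is a module over $\BZ[\BL^{\pm1}]$, where $\BL:=[q]$. The Tate conjecture implies that $M_q$ is $K_0(\Mot_k)$; see Section \ref{Sec0.3.2}.

For a variety $X$ over $k$, there is a unique element $\chi(X)=\sum n_\alpha[\alpha]$ such that
\[
\#X(\BF_{q^m})=\sum n_\alpha\alpha^m\quad\text{for all } m\geq1.
\]
It lies in $M_q$ by Proposition \ref{prop:mult}. This gives an unconditional form of (\ref{Groth}),
\[
\chi: K_0(\Var_k)\to M_q,\qquad \chi(\BA^1)=\BL,
\]
whose image we denote by $V_q$. Set
\[
\Lambda:=\BZ\big[\BL^{\pm1},\ (\BL^n-1)^{-1} : n\geq1\big].
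\]
The localization $K_0(\Var_k)\otimes_{\BZ[\BL]}\Lambda$ is the Grothendieck ring $K_0(\Stck_k)$ of finite type algebraic stacks with affine stabilizers \cite{Ek}. The reader may take this as its definition.

\begin{thm}\label{thm0.1}
The image of
\[
\chi: K_0(\Stck_k)\to M_q\otimes_{\BZ[\BL]}\Lambda
\]
contains every Weil class of odd weight, and twice every Weil class of even weight. In particular, the cokernel is killed by $2$.
\end{thm}

Theorem \ref{thm:main} below is a more precise version, in which the denominators are controlled independently of $q$. Our second result concerns what happens when the classes $\BL^n-1$ are not inverted.

\begin{thm}\label{thm0.2}
Consider the rings
\[
V:=V_q[\BL^{-1}]\otimes\BQ\ \subset\ S:=M_q\otimes\BQ=\BQ[W]^{\Gal}.
\]
\begin{enumerate}
\item[(i)] (Integrality) The ring $S$ is integral over $V$.
\item[(ii)] (Extension) Every ring homomorphism from $V$ to a field extends uniquely to $S$.
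\end{enumerate}
In particular, $\Spec S\to\Spec V$ is a universal homeomorphism.
\end{thm}

\begin{rmk}
We do not prove that $K_0(\Var_k)[\BL^{-1}]\to M_q$ itself is surjective. Two questions are left open: whether the factor $2$ in Theorem \ref{thm0.1} can be removed, and whether $V=S$.
\end{rmk}

We comment on the method. The standard way to separate the cohomology groups of an abelian variety is to scale them by distinct powers of an integer and then invert a Vandermonde matrix, as in the work of Beauville \cite{B} and Deninger--Murre \cite{DM}. That scaling comes from a correspondence, so it is not available in $K_0(\Var_k)$. We scale by Tate twists instead. If $\alpha$ has weight $w$, then $q^j\alpha$ has weight $1$ with respect to the field $\BF_{q^{w+2j}}$. Honda--Tate theory \cite{Ta} then gives an abelian variety over this field, whose class is a power of $\prod(1-\BL^j[\alpha'])$. An identity involving Adams operations brings this class back to $k$. The exponents grow with $j$, so the interpolation problem is not linear. We solve it by showing that these powers define a closed immersion.

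The argument fails where $\BL$ is a root of unity. There we use cyclic resultants, which were studied by Fried \cite{Fr} and Hillar \cite{Hi}, and were applied to zeta functions of curves by Kedlaya \cite{Ke}.

\subsection{Applications}

\subsubsection{Individual cohomology groups}
Put $\epsilon(w)=1$ if $w$ is odd, and $\epsilon(w)=2$ if $w$ is even. Let $F$ be the geometric Frobenius, and let $\ell\neq p$ be a prime.

\begin{cor}\label{cor0.4}
Let $X$ be a smooth projective variety over $k$, and let $i\geq0$. There exist an integer $n$ and varieties $Y,Y'$ over $k$ such that
\[
\epsilon(i)\cdot\mathrm{Tr}\big(F^m\,\big|\,H^i(X_{\bar k},\BQ_\ell)\big)=\frac{\#Y(\BF_{q^m})-\#Y'(\BF_{q^m})}{\#\GL_n(\BF_{q^m})}\quad\text{for all } m\geq1.
\]
The integer $n$ can be chosen to depend only on $i$ and the Betti number $b_i(X)$.
\end{cor}

\subsubsection{Motives}\label{Sec0.3.2}
Let $\Mot_k$ be the category of numerical motives with rational coefficients. By the Tate conjecture we mean the following statement: for every smooth projective $X$ over a finite field $\BF_Q$, the order of the pole of $Z(X,t)$ at $Q^{-r}$ is the rank of the group of codimension $r$ cycles modulo numerical equivalence.

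Under this conjecture, the simple motives correspond bijectively to the Galois orbits in $W$, and the motive attached to $\alpha$ has each conjugate of $\alpha$ as a Frobenius eigenvalue with multiplicity $e(\alpha)$; see \cite[Section 2]{Mi}. Sending this motive to $(-1)^we(\alpha)\langle\alpha\rangle$ identifies $K_0(\Mot_k)$ with $M_q$, and (\ref{Groth}) with $\chi$. Theorem \ref{thm0.1} then reads as follows.

\begin{cor}
Assume the Tate conjecture. Then the cokernel of
\[
K_0(\Stck_k)\to K_0(\Mot_k)\otimes_{\BZ[\BL]}\Lambda
\]
is killed by $2$, and every motive of odd weight lies in the image.
\end{cor}

This is the only statement in the paper that depends on a conjecture.

\subsubsection{Motivic measures}
A motivic measure is a ring homomorphism defined on $K_0(\Var_k)$. An element of the kernel of $\chi$ is a difference of two varieties with the same zeta function. Hence Theorem \ref{thm0.2}(ii) gives the following.

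\begin{cor}
Let $\mu$ be a motivic measure with values in a field $\Omega$ of characteristic $0$. Suppose that $\mu(\BA^1)\neq0$, and that $\mu(X)$ depends only on the zeta function of $X$. Then $\mu=\widetilde\mu\circ\chi$ for a unique ring homomorphism $\widetilde\mu:S\to\Omega$.
\end{cor}

Such a measure therefore assigns a canonical value to each $H^i(X)$, and to each irreducible factor of its characteristic polynomial.

\subsection{Outline of paper}
Section \ref{Sec1} constructs the classes in $V_q$ that are used later. Section \ref{Sec2} contains the interpolation argument, and the proofs of Theorem \ref{thm0.1} and Corollary \ref{cor0.4}. Section \ref{Sec3} treats cyclic resultants and proves Theorem \ref{thm0.2}.

\section{Classes of varieties}\label{Sec1}

\subsection{Overview}
We first check that $\chi$ takes values in $M_q$. We then show that classes of varieties over extensions of $k$ are classes of virtual varieties over $k$, and we apply this to abelian varieties.

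\subsection{Terminology and notation}
To compare different base fields, we work in the ring
\[
\CR:=\BZ[\Qbar^\times]^{\Gal}.
\]
It carries the ring homomorphisms
\[
\ev_m:\CR\to\BQ,\quad[\alpha]\mapsto\alpha^m,\qquad\qquad \psi^r:\CR\to\CR,\quad[\alpha]\mapsto[\alpha^r].
\]
The $\psi^r$ are the \emph{Adams operations}. An element $x\in\CR$ is determined by the numbers $\ev_m(x)$ for $m\geq1$.

For a variety $X$ over a finite field $\BF_Q$, the rationality of the zeta function gives an element $\chi_Q(X)\in\CR$ with $\ev_m(\chi_Q(X))=\#X(\BF_{Q^m})$. The differences of these elements form a subring $V_Q\subset\CR$. Thus $\chi=\chi_q$. The symbol $\BL$ always means $[q]$, and weights refer to $q$ unless we say otherwise.

\subsection{Multiplicities}
The following proposition is a standard consequence of the Weil conjectures.

\begin{prop}\label{prop:mult}
For $X$ smooth and projective over $k$, the sum $\sum[\alpha]$ over the Frobenius eigenvalues on $H^i(X_{\bar k},\BQ_\ell)$ lies in $M_q$. Moreover $V_q\subset M_q$.
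\end{prop}

\begin{proof}
We prove the first statement more generally for $H=H^i(X_{\bar k},\BQ_\ell)^G$, where $G$ is a finite group acting on $X$. We may assume that $X$ is equidimensional. Write $q=p^a$, and let $\BQ_q$ be the unramified extension of $\BQ_p$ of degree $a$. Let $H'$ be the $G$-invariant part of the $i$-th rational crystalline cohomology of $X$. It is a $\BQ_q$-vector space with a bijective semilinear Frobenius $\varphi$. By \cite{De1, KM}, the operators $F$ on $H$ and $\varphi^a$ on $H'$ have the same characteristic polynomial. It lies in $\BZ[t]$, and its roots have weight $i$.

Let $\alpha$ be a root of multiplicity $m$. Let $v\mid p$ be a place of $\BQ(\alpha)$, and let $f_v\in\BQ_p[t]$ be the corresponding factor of the minimal polynomial of $\alpha$. The generalized kernel of $f_v(\varphi^a)$ is stable under $\varphi$. On this subspace, the determinant of $\varphi^a$ is the norm from $\BQ_q$ to $\BQ_p$ of the determinant of a matrix of $\varphi$. Its $p$-adic valuation $m\deg(f_v)\,v(\alpha)/v(p)$ is therefore divisible by $a$. So $m$ clears the denominator of the first number in (\ref{inv}).

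Suppose that $i$ is odd and $\BQ(\alpha)$ has a real place. Then $\alpha^2=q^i$. Hard Lefschetz \cite{De2} for a $G$-invariant ample class gives a nondegenerate alternating form on $H$, which $F$ multiplies by $q^i$. This form is nondegenerate on the generalized $\alpha$-eigenspace, so $m$ is even. Hence $e(\alpha)$ divides $m$.

For the second statement, let $Z$ be an integral variety. By de Jong's theorem on Galois alterations \cite{dJ}, there is a smooth projective $X$ with an action of a finite group $G$, such that the function field of $X/G$ is a finite purely inseparable extension of that of $Z$. Suitable dense open subsets of $Z$ and $X/G$ then have the same point counts. We have shown that $\chi(X/G)\in M_q$, so $\chi(Z)\in M_q$ by induction on the dimension.
\end{proof}

\subsection{Adams operations and the base field}

\begin{lem}\label{lem:lambda}
Let $x\in V_Q$. Then $\psi^r(x)\in V_Q$ for every $r\geq1$. If $r$ is prime, then also $(x^r-\psi^r(x))/r\in V_Q$.
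\end{lem}

\begin{proof}
For $x=\sum n_\alpha[\alpha]$, define $\sigma^n(x)\in\CR$ by
\[
\sum_{n\geq0}\sigma^n(x)t^n=\prod_\alpha(1-[\alpha]t)^{-n_\alpha}.
\]
If $X$ is quasi-projective, then $\sigma^n(\chi_Q(X))=\chi_Q(\mathrm{Sym}^nX)$. Indeed, after applying $\ev_m$, both generating series become the zeta function of $X$ over $\BF_{Q^m}$. The series above turns sums into products, so $\sigma^n(x)\in V_Q$ for every $x\in V_Q$.

The ring of symmetric functions with integer coefficients is the polynomial ring on the complete symmetric functions $h_n$. The homomorphism $h_n\mapsto\sigma^n(x)$ takes values in $V_Q$, and it sends the power sum $p_r$ to $\psi^r(x)$. Finally, $(p_1^r-p_r)/r$ has integer coefficients when $r$ is prime.
\end{proof}

\begin{prop}\label{prop:descent}
For every $N\geq1$, we have $V_{q^N}\subset V_q$ as subrings of $\CR$.
\end{prop}

\begin{proof}
We may assume that $N=r$ is prime. Let $X$ be an affine variety over $\BF_{q^r}$, and put
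\[
x=\chi_{q^r}(X),\qquad a_m=\ev_m(x).
\]
The Weil restriction $\mathrm{Res}\,X$ is a variety over $k$ whose $\BF_{q^m}$-points are the points of $X$ with values in $\BF_{q^m}\otimes_k\BF_{q^r}$. Hence
\[
\#(\mathrm{Res}\,X)(\BF_{q^m})=\begin{cases}a_m,& r\nmid m,\\ (a_{m/r})^r,& r\mid m.\end{cases}
\]
By Lemma \ref{lem:lambda}, there are varieties $Y,Y'$ over $\BF_{q^r}$ with
\[
\chi_{q^r}(Y)-\chi_{q^r}(Y')=\frac{x^r-\psi^r(x)}{r}.
\]
Let $Y_0,Y_0'$ be the same schemes viewed as varieties over $k$. There are $r$ embeddings $\BF_{q^r}\to\BF_{q^m}$ over $k$ if $r\mid m$, and none otherwise. Therefore
\[
\#Y_0(\BF_{q^m})-\#Y_0'(\BF_{q^m})=\begin{cases}0,& r\nmid m,\\ (a_{m/r})^r-a_m,& r\mid m.\end{cases}
\]
Subtracting, we find $x=\chi(\mathrm{Res}\,X)-\chi(Y_0)+\chi(Y_0')$.
\end{proof}

\subsection{Tate twists and abelian varieties}\label{Sec1.5}
We use the Honda--Tate theorem \cite{Ta} in the following form. Let $\beta$ be an algebraic integer all of whose complex absolute values are $Q^{1/2}$. Let $e'$ be the least common denominator of the numbers (\ref{inv}), with $(\alpha,q,w)$ replaced by $(\beta,Q,1)$. Then there is an abelian variety over $\BF_Q$ whose Frobenius eigenvalues are the conjugates of $\beta$, each with multiplicity $e'$.

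We call $x\in M_q$ \emph{effective of weight $w$ and rank $b$} if
\[
x=[\alpha_1]+\cdots+[\alpha_b],\qquad b\geq1,
\]
where the $\alpha_i$ are algebraic integers of weight $w$, not necessarily distinct. In this case $w\geq0$. Since $e(q\alpha)=e(\alpha)$, each generator $e(\alpha)\langle\alpha\rangle$ of $M_q$ becomes effective after multiplication by a power of $\BL$.

\begin{prop}\label{prop:HT}
Let $x=\sum[\alpha_i]$ be effective of weight $w$. Let $j\geq1$, and put $N=w+2j$. There is an abelian variety over $\BF_{q^N}$ whose Frobenius eigenvalues are $q^j\alpha_1,\dots,q^j\alpha_b$, each repeated $N$ times. Consequently
\begin{equation}\label{twist}
\prod_{i=1}^b\big(1-\BL^j[\alpha_i]\big)^{w+2j}\in V_q.
\end{equation}
\end{prop}

\begin{proof}
By taking products, we may assume that $x=e(\alpha)\langle\alpha\rangle$. We apply the Honda--Tate theorem to $\beta=q^j\alpha$ and $Q=q^N$. It suffices to show that $e'$ divides $Ne(\alpha)$. For $v\mid p$ we have
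\[
\frac{v(\beta)}{v(Q)}\,[\BQ(\alpha)_v:\BQ_p]=\frac1N\Big(\frac{v(\alpha)}{v(q)}+j\Big)[\BQ(\alpha)_v:\BQ_p],
\]
and the denominator of this number divides $Ne(\alpha)$. If there is a real place, we also need $Ne(\alpha)$ to be even. This holds because $N$ is even when $w$ is even, and $e(\alpha)$ is even when $w$ is odd.

An abelian variety $A$ over $\BF_Q$ with Frobenius eigenvalues $\beta_i$ has $\prod(1-\beta_i^m)$ points over $\BF_{Q^m}$. Thus $\chi_Q(A)=\prod(1-[\beta_i])$, and (\ref{twist}) follows from Proposition \ref{prop:descent}.
\end{proof}

\section{Scaling and interpolation}\label{Sec2}

\subsection{Overview}
In this section we recover an effective class from the products (\ref{twist}). We state the result in Theorem \ref{thm:main}, and prove it after a general statement on polynomial rings.

\subsection{Statement of the main theorem}

\begin{thm}\label{thm:main}
For all $w\geq0$ and $b\geq1$, there is an integer $n=n(w,b)$ with the following property. For every $q$, and every effective $x\in M_q$ of weight $w$ and rank $b$, we have
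\[
\epsilon(w)\cdot\chi(\GL_n)\cdot x\in V_q.
\]
\end{thm}

The class $\chi(\GL_n)=\BL^{n(n-1)/2}\prod_{i=1}^n(\BL^i-1)$ is a unit in $\Lambda$, and multiplication by $\BL$ preserves the parity of the weight. So Theorem \ref{thm:main} implies Theorem \ref{thm0.1}. By Proposition \ref{prop:mult}, it applies to the eigenvalues on a nonzero group $H^i(X_{\bar k},\BQ_\ell)$. Applying $\ev_m$ then gives Corollary \ref{cor0.4}.

\subsection{Interpolation from powers}
Here $\BL$ is an indeterminate. The feature of $\Lambda$ that we use is that any homomorphism from $\Lambda$ to a field sends $\BL$ to a nonzero element whose powers are pairwise distinct.

\begin{prop}\label{prop:interp}
Let $U=\Lambda[c_1,\dots,c_d]$ be a polynomial ring, and put
\[
P(t)=1+c_1t+\cdots+c_dt^d.
\]
Let $n_1,n_2,\dots$ be positive integers. Assume that for each prime $r$, infinitely many $n_j$ are not divisible by $r$. Then the elements $P(\BL^j)^{n_j}$ for $j\geq1$ generate $U$ as a $\Lambda$-algebra.
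\end{prop}

\begin{proof}
Let $R\subset U$ be the subalgebra that they generate. A finite, universally injective, and unramified morphism is a closed immersion \cite[Tag 04XV]{Stacks}. It therefore suffices to check these three properties for $\Spec U\to\Spec R$.

\medskip
\noindent{\bf Step 1.} We show that $U$ is finite over $R$.

Write $P(t)=\prod_i(1-x_it)$ over an algebraic closure of the fraction field of $U$. Let $\CO$ be a valuation ring of this field which contains $R$, and write its valuation multiplicatively. The residues of the powers of $\BL$ are nonzero and distinct. So for each $i$, we have $|1-\BL^jx_i|=\max(1,|x_i|)$ with at most one exceptional $j$. For large $j$ this gives
\[
\prod_i\max(1,|x_i|)^{n_j}=\big|P(\BL^j)^{n_j}\big|\leq1.
\]
Hence all $x_i$ lie in $\CO$. As this holds for every $\CO$, the $x_i$ are integral over $R$. So are the $c_i$.

\medskip
\noindent{\bf Step 2.} We show that two homomorphisms from $U$ to a field $\Omega$ which agree on $R$ are equal.

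Let $\lambda\in\Omega$ be the common image of $\BL$, and let $P_1,P_2\in\Omega[t]$ be the two images of $P$. We may assume that $\Omega$ is finitely generated over its prime field. It then contains only finitely many roots of unity. For all large $j$, we have $P_2(\lambda^j)\neq0$, and $P_1(\lambda^j)/P_2(\lambda^j)$ is a root of unity. Some root of unity $\zeta$ occurs for infinitely many $j$. Since the $\lambda^j$ are distinct, we get $P_1=\zeta P_2$. The constant terms show that $\zeta=1$.

\medskip
\noindent{\bf Step 3.} We show that $\Omega^1_{U/R}=0$.

Let $\kappa$ be a residue field of $U$. Let $\lambda$ and $\overline P$ be the images of $\BL$ and $P$ over $\kappa$. The vector space $\Omega^1_{U/R}\otimes_U\kappa$ is spanned by the $dc_i$. They satisfy
\[
n_j\,\overline P(\lambda^j)^{n_j-1}\sum_{i=1}^d\lambda^{ij}\,dc_i=0\quad\text{for all } j\geq1.
\]
By our assumption on the $n_j$, there are infinitely many $j$ such that both $n_j$ and $\overline P(\lambda^j)$ are nonzero in $\kappa$. Any $d$ of them give an invertible Vandermonde system, so all $dc_i$ vanish. Since $\Omega^1_{U/R}$ is finitely generated, it is zero by Nakayama's lemma.
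\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put
\[
\epsilon=\epsilon(w),\qquad d=\epsilon b,\qquad n_j=\frac{w+2j}{\epsilon}.
\]
If $w$ is odd, the $n_j$ run through all large odd integers. If $w$ is even, they run through all large integers. In both cases Proposition \ref{prop:interp} applies; this is the reason for the factor $\epsilon$. We obtain a polynomial $\Phi\in\Lambda[T_1,\dots,T_s]$, depending only on $w$ and $b$, such that
\[
c_1=\Phi\big(P(\BL)^{n_1},\dots,P(\BL^s)^{n_s}\big).
\]
Let $g_n=\BL^{n(n-1)/2}\prod_{i=1}^n(\BL^i-1)$. Any given product of powers of $\BL$ and cyclotomic polynomials in $\BL$ divides $g_n$ for large $n$. So we can choose $n$ such that $\Psi:=g_n\Phi$ has coefficients in $\BZ[\BL]$. The identity
\begin{equation}\label{universal}
g_n\,c_1=\Psi\big(P(\BL)^{n_1},\dots,P(\BL^s)^{n_s}\big)
\end{equation}
then holds in $\BZ[\BL,c_1,\dots,c_d]$.

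Now let $x=\sum[\alpha_i]$ be effective of weight $w$ and rank $b$. We specialize (\ref{universal}) to $\CR$ by
\[
\BL\mapsto[q],\qquad P(t)\mapsto\prod_{i=1}^b(1-[\alpha_i]t)^{\epsilon}.
\]
The left-hand side becomes $-\epsilon\,\chi(\GL_n)\,x$. The element $P(\BL^j)^{n_j}$ becomes the class (\ref{twist}). Since $[q]=\chi(\BA^1)$, the right-hand side lies in $V_q$. \qed

\section{Cyclic resultants}\label{Sec3}

\subsection{Overview}
This section proves Theorem \ref{thm0.2}. A homomorphism from $V$ to a field may send $\BL$ to a root of unity, and then the twists by $\BL^j$ no longer provide enough interpolation points. We use further classes, obtained from finite quotients of abelian varieties, to treat the even weights. The odd weights are reduced to the even ones by means of explicit curves.

\subsection{Quotients of abelian varieties}
For positive integers $d\mid n$, set
\[
f_{n,d}(z):=\frac{1-z^n}{1-z^d}=1+z^d+z^{2d}+\cdots+z^{n-d}\in\BZ[z].
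\]

\begin{prop}\label{prop:kummer}
Let $x=\sum[\alpha_i]$ be effective of weight $w$, and let $j\geq1$. For all $d\mid n$ we have
\[
\prod_i f_{n,d}\big(\BL^j[\alpha_i]\big)^{w+2j}\in V_q\otimes\BQ.
\]
\end{prop}

\begin{proof}
Let $A$ be the abelian variety of Proposition \ref{prop:HT}, defined over $\BF_Q$, and let $\beta_i$ be its Frobenius eigenvalues listed with multiplicity. Put $r=n/d$. The symmetric group $\mathfrak S_r$ acts on the kernel $K$ of the sum map $A^r\to A$. The Tate module of $K$ is the tensor product of that of $A$ with the standard representation $E$ of rank $r-1$. Consider the class function
\[
\tau:\mathfrak S_r\to\CR,\qquad \tau(h)=\prod_i\det\big(1-[\beta_i]h\,\big|\,E\big).
\]
The number $\ev_m(\tau(h))$ counts the fixed points on $K$ of the composite of $h$ with the $m$-th power of Frobenius. For each subgroup $H\subset\mathfrak S_r$, we therefore have
\[
\chi_Q(K/H)=\frac1{|H|}\sum_{h\in H}\tau(h).
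\]
The permutation characters of the Young subgroups span the rational class functions on $\mathfrak S_r$. Hence every value of $\tau$ lies in $V_Q\otimes\BQ$. The value at an $r$-cycle is $\prod_if_{r,1}([\beta_i])$. We conclude by applying $\psi^d$, using Lemma \ref{lem:lambda} and Proposition \ref{prop:descent}.
\end{proof}

\subsection{Recovering a divisor}
Fried \cite{Fr} showed that a real reciprocal polynomial is determined by its cyclic resultants, provided that they do not vanish. We need a version which allows roots of unity. That case is closely related to Bass' theorem on relations among cyclotomic numbers \cite{Ba}, and it rests on Dirichlet's theorem that $L(1,\psi)\neq0$.

\begin{lem}\label{lem:fried}
Let $m:\BC^\times\to\BZ$ be a function with finite support, such that $\prod_z z^{m(z)}=1$. Let $D\geq1$ be a multiple of the order of each root of unity in the support. Suppose that
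\begin{equation}\label{hyp}
\prod_z f_{n,\gcd(n,D)}(z)^{m(z)}=1\quad\text{for all } n\geq1.
\end{equation}
Then $m(z)+m(z^{-1})=0$ for all $z$.
\end{lem}

Note that for $z$ in the support and $d=\gcd(n,D)$, we have $z^n=1$ if and only if $z^d=1$, and in that case $f_{n,d}(z)=n/d$. So no factor in (\ref{hyp}) vanishes.

\begin{proof}
We have $f_{n,d}(z^{-1})=z^{d-n}f_{n,d}(z)$, so the function $m(z)+m(z^{-1})$ also satisfies (\ref{hyp}). We may thus assume that $m(z)=m(z^{-1})$, and we must show that $m=0$. Put
\[
a(n)=\sum_{z^n=1}m(z),\qquad G(n)=n^{a(n)}\prod_{z^n\neq1}(1-z^n)^{m(z)}.
\]
Condition (\ref{hyp}) says that $G(n)=G(\gcd(n,D))$. In particular, both $a$ and $G$ have period $D$.

\medskip
\noindent{\bf Step 1.} The support of $m$ consists of roots of unity.

Let $Z$ be the set of points of the support which are not roots of unity, and suppose that it is nonempty. Let $\Gamma\subset\BC^\times$ be the group generated by $Z$. Choose a homomorphism $\nu:\Gamma\to\BZ$ which is nonzero on each element of $Z$. For $n$ in a fixed residue class modulo $D$, we have
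\begin{equation}\label{progression}
n^{a}\prod_{z\in Z}(1-z^n)^{m(z)}=c
\end{equation}
with constants $a\in\BZ$ and $c\in\BC^\times$. After clearing denominators and expanding, this takes the form $\sum_{\gamma\in\Gamma}p_\gamma(n)\gamma^n=0$ for certain polynomials $p_\gamma$.

On the residue class, the sequences $n^i\gamma^n$ attached to distinct pairs $(i,\gamma^D)$ are linearly independent. Moreover $\nu(\gamma)$ depends only on $\gamma^D$. Hence the part of the sum with any given value of $\nu(\gamma)$ vanishes separately. It follows that (\ref{progression}) remains true when each $z^n$ is replaced by $z^ns^{\nu(z)}$, where $s$ is an indeterminate.

We now pair $z$ with $z^{-1}$. For every $n\geq1$, we find that
\[
\prod_{z\in Z,\ \nu(z)>0}\big(1-z^ns^{\nu(z)}\big)^{2m(z)}
\]
is a constant times a power of $s$. Its value at $s=0$ is $1$, so it equals $1$. Let $\nu_0$ be the least positive value of $\nu$ on $Z$. The coefficient of $s^{\nu_0}$ gives
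\[
\sum_{z\in Z,\ \nu(z)=\nu_0}m(z)z^n=0\quad\text{for all } n\geq1.
\]
This contradicts the linear independence of the sequences $z^n$.

\medskip
\noindent{\bf Step 2.} We have $a(n)=0$ and $|G(n)|=1$ for all $n$.

By Step 1, the product in the definition of $G(n)$ is periodic in $n$. So $n^{a(n)}$ is periodic, which forces $a(n)=0$. By M\"obius inversion, the sum of $m(z)$ over the roots of unity of any fixed order is $0$.

For $u$ prime to $D$, we have
\[
\log|G(n)|=\log|G(un)|=\sum_{z^n\neq1}m(z)\log|1-z^{un}|.
\]
Average this over $u\in(\BZ/D)^\times$. The coefficient of $m(z)$ then depends only on the order of $z$, so the average is $0$.

\medskip
\noindent{\bf Step 3.} We have $m=0$.

Put $g(n)=\sum_zm(z)z^n$. By Step 2 and the symmetry of $m$,
\[
\sum_{i\geq1}\frac{g(ni)}{i}=-\sum_{z^n\neq1}m(z)\log(1-z^n)=-\log|G(n)|=0\quad\text{for all } n\geq1.
\]
Consider the complex vector space of functions $h$ of period $D$ on the positive integers, such that $\sum_ih(ni)/i$ converges to $0$ for every $n$. It is finite-dimensional, it contains $g$, and it is stable under the commuting operators $h(i)\mapsto h(ni)$.

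If this space is nonzero, it contains a common eigenvector. Such an eigenvector is a multiple of a periodic, completely multiplicative function $\psi$ with $\psi(1)=1$. This function is a Dirichlet character modulo its least period. But $\sum\psi(i)/i$ diverges if $\psi$ is principal, and equals $L(1,\psi)\neq0$ otherwise. So the space is zero. Hence $g=0$, and $m=0$.
\end{proof}

\subsection{Classes of weight one}
A character $\eta:W\to\BC^\times$ extends linearly to a ring homomorphism $\BQ[W]\to\BC$, which we also denote by $\eta$.

\begin{lem}\label{lem:odd}
For every character $\eta:W\to\BC^\times$, there is a class $y\in V_q$ of weight $1$ with $\eta(y)\neq0$.
\end{lem}

\begin{proof}
An elliptic curve $E$ over $k$ with Frobenius eigenvalues $\pi,\overline\pi$ gives the class
\[
[\pi]+[\overline\pi]=1+\BL-\chi(E)\in V_q.
\]
We use this class in the following three cases. In each of them the curve exists by the Honda--Tate theorem.
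\begin{enumerate}
\item[(i)] If $q$ is a square, take $\pi=\overline\pi=\sqrt q$. The value of $\eta$ is $2\eta(\pi)$.
\item[(ii)] If $q$ is not a square and $\eta(-1)=1$, take $\pi=\sqrt{-q}$. The value is again $2\eta(\pi)$.
\item[(iii)] If $q$ is an odd power of $2$ and $\eta(-1)=-1$, take $\pi=(1+\sqrt{-1})\sqrt{q/2}$. The value is $\eta(\overline\pi)(1+\eta(\sqrt{-1}))$. It is nonzero because $\eta(\sqrt{-1})^2=-1$.
\end{enumerate}

It remains to treat the case where $q$ is odd and $\eta(-1)=-1$. Then $\eta$ is injective on the roots of unity of $2$-power order. Let $n$ be the largest power of $2$ dividing $q^2-1$. Choose a character $\psi:\BF_{q^2}^\times\to\Qbar^\times$ of order $n$, and an element $\theta\in\BF_{q^2}\setminus k$. Since $n\nmid q+1$, the character $\psi^a$ is nontrivial on $k^\times$ for every odd $a$.

For each $\zeta\in\Qbar$ with $\zeta^n=1$, the rule
\[
f\mapsto\psi(f(\theta))\,\zeta^{\deg f},\qquad f\in k[T]\text{ monic},\quad f(\theta)\neq0,
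\]
defines a Hecke character $\Psi_\zeta$ of $k(T)$ of order $n$. For odd $a$, the conductor of $\Psi_\zeta^a$ is the sum of the quadratic place defined by $\theta$ and the place at infinity. So its $L$-function is a polynomial of degree $1$, namely
\[
L(\Psi_\zeta^a,t)=1-\zeta^a\pi_at,\qquad \pi_a=-\sum_{c\in k}\psi^a(\theta+c).
\]
By Weil's theorem, $\pi_a$ has weight $1$; see \cite[Chapter 9]{Ro}.

Let $C$ and $C'$ be the smooth projective curves whose function fields are the cyclic extensions of $k(T)$ attached to $\Psi_\zeta$ and $\Psi_\zeta^2$. The quotient $Z(C,t)/Z(C',t)$ is the product of $L(\Psi_\zeta^a,t)$ over the odd $a$ modulo $n$. Therefore
\[
y_\zeta:=\sum_{a\in(\BZ/n)^\times}[\zeta^a\pi_a]=\chi(C')-\chi(C)\in V_q.
\]
We have $\eta(y_\zeta)=\sum_a\eta(\zeta)^a\eta(\pi_a)$. As $\zeta$ varies, $\eta(\zeta)$ runs through all $n$-th roots of unity in $\BC$. The numbers $\eta(\pi_a)$ are nonzero, so the linear independence of characters shows that $\eta(y_\zeta)\neq0$ for some $\zeta$.
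\end{proof}

\subsection{Proof of Theorem \ref{thm0.2}}
Let $\alpha\in W$ have weight $w$ and conjugates $\alpha_1,\dots,\alpha_b$. We apply Proposition \ref{prop:kummer} to an effective twist of $e(\alpha)\langle\alpha\rangle$. For every large $j$, it gives
\begin{equation}\label{resultants}
\prod_{i=1}^bf_{n,d}\big(\BL^j[\alpha_i]\big)^{E}\in V\quad\text{for all } d\mid n,\qquad\text{where } E=(w+2j)\,e(\alpha).
\end{equation}

\subsubsection{Integrality}
We claim that the polynomial ring $\BQ[x_1,\dots,x_b]$ is integral over the $\BQ$-subalgebra generated by the elements $\prod_if_{n,1}(x_i)^E$.

Take a valuation ring of $\BQ(x_1,\dots,x_b)$ containing this subalgebra. Its residue field has characteristic $0$. For a large prime $n$, no $x_i$ reduces to a primitive $n$-th root of unity. Then $|f_{n,1}(x_i)|=\max(1,|x_i|)^{n-1}$ for all $i$. The product of these values is at most $1$, so $|x_i|\leq1$ for all $i$. This proves the claim.

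By (\ref{resultants}), it follows that $\BL^j[\alpha]$ is integral over $V$. Hence $\BQ[W]$ is integral over $V$, and (i) holds.

\subsubsection{Uniqueness in even weights}
Let $\phi_1,\phi_2$ be homomorphisms from $S$ to a field which agree on $V$. Since $S$ is a countable $\BQ$-algebra, we may assume that the field is $\BC$. As $\BQ[W]$ is integral over $S$, the $\phi_i$ are restrictions of characters $\eta_1,\eta_2:W\to\BC^\times$. Put $\lambda=\eta_1(q)=\eta_2(q)$.

We first show that $\phi_1\langle\alpha\rangle=\phi_2\langle\alpha\rangle$ when $\alpha$ has even weight. After multiplying by a power of $q$, we may assume that $w=0$. Then the set of conjugates of $\alpha$ is stable under inversion, their product is $\pm1$, and $E$ is even. Define
\[
m_0(z)=\#\{i:\eta_1(\alpha_i)=z\}-\#\{i:\eta_2(\alpha_i)=z\}.
\]
We have $m_0(z)=m_0(z^{-1})$, and we must show that $m_0=0$.

Choose a large $j$. If $\lambda$ is a root of unity, choose it so that $\lambda^j=1$. Put $m(z)=E\,m_0(\lambda^{-j}z)$. Then $\prod z^{m(z)}=1$. Let $D$ be a multiple of the orders of all roots of unity among the numbers $\lambda^j\eta_1(\alpha_i)$ and $\lambda^j\eta_2(\alpha_i)$. For $d=\gcd(n,D)$, the homomorphisms $\phi_1$ and $\phi_2$ take the same nonzero value on (\ref{resultants}). Thus $m$ satisfies (\ref{hyp}), and Lemma \ref{lem:fried} gives
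\[
m_0(\lambda^{-j}z)+m_0(\lambda^jz)=0\quad\text{for all } z.
\]
If $\lambda^j=1$, this says that $m_0=0$. Otherwise $\lambda$ has infinite order, and the finite support of $m_0$ is stable under multiplication by $\lambda^{2j}$. So again $m_0=0$.

\subsubsection{Uniqueness in odd weights}
By Lemma \ref{lem:odd}, there is a class $y\in V$ of weight $1$ with $\phi_1(y)=\phi_2(y)\neq0$. If $x\in S$ has odd weight, then $xy$ has even weight. Hence $\phi_1(xy)=\phi_2(xy)$, and so $\phi_1(x)=\phi_2(x)$. We have shown that $\phi_1=\phi_2$.

\subsubsection{Existence}
Let $\phi:V\to\Omega$ be a homomorphism to a field, necessarily of characteristic $0$. By (i), it extends to a homomorphism from $S$ to an algebraic closure $\overline\Omega$. This extension is unique, so it is invariant under $\Gal(\overline\Omega/\Omega)$ and takes values in $\Omega$. This proves (ii).

Finally, the morphism $\Spec S\to\Spec V$ is integral, surjective, and universally injective. It is therefore a universal homeomorphism. \qed

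\end{document}
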